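\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{fact}[defn]{Fact}

\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\FOC}{\mathsf{FO{+}C}}
\newcommand{\FOtwoC}{\mathsf{FO^2{+}C}}
\newcommand{\MLC}{\mathsf{ML{+}C}}
\newcommand{\MLgC}{\mathsf{ML^g{+}C}}
\newcommand{\All}{\mathsf{G}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\relu}{\operatorname{relu}}
\newcommand{\Nb}{\mathcal{N}}

\title{Modal Characterization Theorems for Counting Logic\\ and Graph Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph neural network with $r$ layers cannot see beyond $r$ rounds of colour refinement, and polynomial families of such networks stay within the circuit class $\TC$. We prove that for networks with global readout these are the only limitations: they compute exactly the queries in $\TC$ that are invariant under $r$ rounds. Networks with random initialization and no readout compute exactly the $r$-local queries in $\TC$, which answers a question of Grohe. On the logical side, we obtain a van Benthem theorem for first-order logic with counting terms, and show that its two-variable fragment captures the part of uniform $\TC$ that is invariant under boundedly many rounds. The main tool is a construction, in uniform $\TC$, of a graph with any prescribed graphic degree sequence.
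\end{abstract}

\section{Introduction}

The expressive power of graph neural networks (GNNs) is usually measured against \emph{colour refinement}, also known as the one-dimensional Weisfeiler--Leman algorithm: both distinguish the same vertices \cite{Morris,Xu}. This says little about which properties a network of reasonable size can compute. Grohe \cite{Grohe} showed that polynomial families of GNNs of bounded depth correspond to a guarded fragment of first-order logic with counting, $\FOC$, and hence lie in $\TC$. With both random initialization and global readout, they compute all of $\TC$. He left open what they compute with random initialization alone.

GNNs are thus subject to an invariance condition and to a complexity bound. It is not evident that a query obeying both can be computed by a small network. Its circuit reads an adjacency matrix, and may rely on vertex numbers or on cycles, which a network cannot see. This is the kind of question that van Benthem's theorem \cite{Benthem,Rosen} answers for first-order logic, whose bisimulation-invariant formulae can be rewritten as modal ones. Barcel\'o et al.\ \cite{Barcelo} used a graded version to describe the first-order queries computed by GNNs without readout. They asked whether, with readout, one gets exactly the two-variable logic $\mathsf C^2$. The answer is negative \cite{Hauke,Funk}; see \cite{Kuusisto} for a survey.

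We show that the expected characterizations do hold for $\FOC$ and for $\TC$. Specifically, \emph{a query is definable at depth $r$ in a modal logic with counting iff it is in $\TC$ and invariant under $r$ rounds of colour refinement}. This is true with and without a global modality, and for both uniform and non-uniform circuits. It gives an exact, layer-by-layer description of polynomial GNNs with readout. It also shows that a first-order query is computed by some GNN with readout iff it is definable in the two-variable fragment of $\FOC$. For $\FOC$ queries without the global modality, no bound on the number of rounds has to be assumed, so we obtain a van Benthem theorem for $\FOC$.

The method is to let each vertex build a graph that it cannot distinguish from the input, and run the given circuit on that graph. With random initialization this is easy, and settles Grohe's question. With readout, the vertex has to reconstruct a whole graph from colour statistics in constant depth. We achieve this through a closed formula for the greedy algorithm that realizes degree sequences.

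\paragraph{Related Work}
The closest results concern polynomial time. Otto \cite{Otto97} captures the $\mathsf C^2$-invariant polynomial-time queries by inverting the colour refinement invariant, and Rosenbluth and Grohe \cite{Repetition} simulate invariant algorithms by recurrent GNNs with polynomial overhead. We use the idea of inversion, but have only a constant number of steps available. Bordenave and Coste \cite{Bordenave} reduce the existence of a graph with prescribed bounded-depth unravellings to degree sequence problems. Arikati and Maheshwari \cite{Arikati} realize degree sequences in logarithmic parallel time; we reduce the depth to a constant, without matching their processor bound. Colours are compressed by hashing in \cite{Aamand}, and hashing is carried out inside $\FOC$ in \cite{Targeted}. Evaluation on the unravelling is used for monadic second-order logic in \cite{Kuusisto}.

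Our van Benthem theorem follows Otto's strategy of disjoint unions and covers of large girth \cite{Otto04,Otto19}, combined with the locality of counting logics \cite{HLN,Libkin}. As in the characterization of a probabilistic fuzzy logic by Wild et al.\ \cite{Wild}, there are infinitely many types at each depth, so definability at finite depth needs a separate theorem. They obtain approximate definability from total boundedness; we obtain exact definability from inversion.

\section{Counting Logics and Networks}

\emph{Graphs} are finite, non-empty, simple and undirected, and carry a labelling $\lambda\colon V\to\{0,\dots,L-1\}$ for a fixed~$L$. We write $E(v)$ for the set of neighbours of~$v$. A \emph{query} is an isomorphism-invariant map $(G,v)\mapsto Q(G,v)\in\{0,1\}$. It is in $\TC$ if it is computed from the adjacency matrix, the labels and~$v$ by threshold circuits of polynomial size and constant depth.

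We present $\FOC$ \cite{Grohe} as a language of terms with values in~$\mathbb N$. The \emph{arithmetic constructs} are
\[
0\mid 1\mid i\mid t+t'\mid t\cdot t'\mid [t\le t']\mid \textstyle\sum_{i<t}t',
\]
where $i$ is a number variable and brackets denote truth values. They express Boolean connectives and bounded quantifiers. They also let us \emph{bind} the value of~$t$ to~$i$ in~$t'$, by writing $\sum_{i<t+1}[i=t]\cdot t'$. The logic $\FOC$ adds
\[
\lambda(x)\mid[x=y]\mid[E(x,y)]\mid\textstyle\sum_x t
\]
for vertex variables $x,y$. The \emph{rank} of a term is the nesting depth of sums over vertices. The fragment $\FOtwoC$ uses only two vertex variables.

The modal logic $\MLgC$ instead adds $\lambda$, $\Diamond t$ and $\All t$ to the arithmetic constructs. Its terms are evaluated at a vertex, via the standard translation into $\FOtwoC$:
\[
\ST_x(\lambda)=\lambda(x),\quad
\ST_x(\Diamond t)=\textstyle\sum_y[E(x,y)]\cdot\ST_y(t),\quad
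\ST_x(\All t)=\sum_y\ST_y(t).
\]
The \emph{depth} of a modal term is the nesting depth of~$\Diamond$. The $\All$-free fragment is called $\MLC$; up to notation, it is the modal fragment of \cite{Targeted} without the constant for the order of the graph. A term without free number variables, and with at most one free vertex variable, \emph{defines} the query that holds where its value is non-zero.

Statements about logics and $\TC$ have two readings, and we prove both. In the \emph{uniform} reading, circuits are \textsc{dlogtime}-uniform. In the \emph{non-uniform} reading they are arbitrary, and $[R(t_1,\dots,t_k)]$ counts as an arithmetic construct for every relation $R\subseteq\mathbb N^k$.

\begin{fact}[\cite{BIS}, see also \cite{Grohe}]\label{fact:bis}
Every $\FOC$-definable query is in $\TC$. Conversely, let $F$ be a number-valued $\TC$ function of a number~$B$ and a fixed list of arrays with indices and entries below~$B$, all numbers being written in unary. Then $F$ can be defined from $B$ and the array entries using only arithmetic constructs.
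\end{fact}

Thus, if $B$ and the entries are given by modal terms of depth at most~$r$, then so is the value of~$F$. We use freely that uniform $\TC$ is closed under composition and contains counting, sorting and modular exponentiation \cite{BIS,HAB}.

An \emph{$r$-layer network} consists of feedforward ReLU networks $f_0,\dots,f_r,f$. It computes states
\[
x^0_v=f_0(\lambda(v)),\qquad x^s_v=f_s\bigl(x^{s-1}_v,\textstyle\sum_{u\in E(v)}x^{s-1}_u\bigr)
\]
and outputs $f(x^r_v)$. With \emph{readout}, $f_1,\dots,f_r,f$ also receive the sum of the current states of all vertices. With \emph{random initialization}, $f_0$ also receives a number $\rho_v\in[0,1]$, drawn uniformly and independently for each~$v$. A \emph{family} has one network for each order~$n$. It \emph{computes}~$Q$ if the output at~$v$ is at least $3/4$ when $Q(G,v)=1$ and at most $1/4$ otherwise; in the random case this must hold with probability at least $3/4$. A family is \emph{polynomial} if its feedforward networks have bounded depth, and their number of units and the absolute values of their real weights are polynomial in~$n$.

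\begin{fact}[{\cite[Theorem 1.3]{Grohe}}]\label{fact:grohe}
Every query computed by a polynomial family with a bounded number of layers, possibly with readout and random initialization, is in non-uniform $\TC$.
\end{fact}

\section{Colour Refinement and Invariance}

Colour refinement assigns to each vertex the colours
\[
\chi_0(v)=\lambda(v),\qquad
\chi_{s+1}(v)=\bigl(\chi_s(v),\{\!\{\chi_s(u)\mid u\in E(v)\}\!\}\bigr).
\]
The \emph{$r$-histogram} of a graph is the multiset of the colours $\chi_r$ of its vertices.

\begin{defn}
We write $(G,v)\sim_r(H,w)$ if $\chi_r(v)=\chi_r(w)$, and $(G,v)\approx_r(H,w)$ if moreover $G$ and~$H$ have the same $r$-histogram. The relations $\sim$ and~$\approx$ are the intersections over all~$r$.
\end{defn}

The relation $\sim$ is graded bisimilarity. We need two further notions of invariance.

\begin{defn}
The \emph{$r$-view} of $(G,v)$ is the pointed subgraph formed by the vertices at distance at most~$r$ from~$v$ and the edges with an endpoint at distance less than~$r$. A query is \emph{$r$-local} if its value depends only on the order of the graph and the isomorphism type of the $r$-view.

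A \emph{$k$-fold lift} of $G$ is a graph $\hat G$ with a label-preserving map $\pi\colon\hat G\to G$ whose fibres have size~$k$ and which maps each $E(u)$ bijectively onto $E(\pi u)$. A query is \emph{lift-invariant} if $Q(\hat G,u)=Q(G,\pi u)$ for all such lifts.
\end{defn}

Lifts preserve all colours, so $\sim$-invariant queries are lift-invariant.

\begin{lem}\label{lem:easy}
\begin{enumerate}
\item For fixed values of the number variables, the value at~$v$ of an $\MLC$-term of depth at most~$r$ depends only on $\chi_r(v)$.
\item The queries defined by $\MLgC$-terms of depth at most~$r$, or by $\FOtwoC$-terms of rank at most~$r$, are $\approx_r$-invariant. So are those computed by deterministic $r$-layer families with readout.
\item Queries computed by $r$-layer families with random initialization and no readout are $r$-local.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 is an induction on terms. For Item 2, fix the $r$-histogram. By induction, for $s\le r$, a modal term of depth at most~$s$ and the state $x^s_v$ depend only on $\chi_s(v)$. Likewise, a two-variable term of rank at most~$s$ depends only on the colours $\chi_s$ of its free variables and on whether they are equal or adjacent. The step for $\sum_y$ uses that $\chi_s(x)$ and the histogram determine how many neighbours and non-neighbours of each colour $\chi_{s-1}$ the vertex~$x$ has.

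For Item 3, the state $x^s_v$ is a function of the $s$-view and the random numbers on it. So the distribution of the output depends only on the order and the $r$-view, and two disjoint events cannot both have probability at least $3/4$.
\end{proof}

Our main results, proved in Section~\ref{sec:main}, are converses of this lemma.

\begin{thm}[Capturing]\label{thm:capture}
A query is definable in $\MLC$ at depth at most~$r$ iff it is $\sim_r$-invariant and in $\TC$. It is definable in $\MLgC$ at depth at most~$r$ iff it is $\approx_r$-invariant and in $\TC$.
\end{thm}

\begin{thm}[Modal characterization]\label{thm:benthem}
Let $Q$ be defined by an $\FOC$-term of rank~$q$, and put $d=(3^q-1)/2$. If $Q$ is $\sim$-invariant, then it is definable in $\MLC$ at depth at most~$d$. If $Q$ is lift-invariant, then it is definable in $\MLgC$ at depth at most~$d$.
\end{thm}

\begin{thm}[Networks]\label{thm:gnn}
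Fix $r\ge0$, and read $\TC$ non-uniformly.
\begin{enumerate}
\item Deterministic polynomial $r$-layer families with readout compute exactly the $\approx_r$-invariant queries in $\TC$.
\item Polynomial $r$-layer families with random initialization and no readout compute exactly the $r$-local queries in $\TC$.
\item A $\sim_r$-invariant query is computed by a deterministic polynomial $r$-layer family without readout iff it is in $\TC$.
\end{enumerate}
\end{thm}

In particular, on $\approx_r$-invariant queries, neither randomness nor any constant number of additional layers lets a polynomial family with readout compute more. The next statement concerns the general networks of \cite{Barcelo}, where a single network serves all orders but its aggregation, combination and readout functions are arbitrary.

\begin{cor}\label{cor:acr}
A query is definable in $\FOtwoC$ iff it is in $\TC$ and $\approx_r$-invariant for some~$r$. An $\FOC$-definable query, in particular a first-order query, is computed by a general network with readout iff it is definable in $\FOtwoC$.
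\end{cor}

The bound on the rounds cannot be dropped here: Appendix~\ref{app:pyramid} exhibits a first-order query that is $\approx$-invariant but not $\approx_r$-invariant for any~$r$.

\section{Degree Sequences in Constant Depth}

A sequence is \emph{graphic} if it lists the degrees of a simple graph. A pair of sequences is \emph{bigraphic} if it lists the degrees on the two sides of a simple bipartite graph. This section establishes our main tool.

\begin{thm}\label{thm:degrees}
There are uniform $\TC$ functions that, given a graphic sequence or a bigraphic pair in unary, return a graph realizing it.
\end{thm}

Since we can sort, all sequences will be non-increasing. For an integer sequence $a=(a_1,\dots,a_n)$ and $0\le b\le n$, let $a\ominus b$ be obtained by subtracting~$1$ from $b$ largest entries. Among the entries equal to~$a_b$ we decrease the last ones, so that $a\ominus b$ is again non-increasing. This is the step of the classical greedy algorithm \cite{Ryser}. Although the algorithm looks sequential, its intermediate results have a closed form. For $\sigma\in\mathbb Z$ put
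\[
g_a(\sigma)=\textstyle\sum_i\max(a_i-\sigma,0).
\]
Then $g_a(\sigma)-g_a(\sigma+1)$ is the number of entries greater than~$\sigma$.

\begin{lem}\label{lem:greedy}
Let $\rho=a\ominus b_1\ominus\dots\ominus b_k$, bracketed from the left. Then
\[
g_\rho(\sigma)=\max_{0\le u\le n}\Bigl(\sum_{i\le u}(a_i-\sigma)-\sum_{j\le k}\min(b_j,u)\Bigr).
\]
Consequently, $\rho$ is computable from $a,b_1,\dots,b_k$ in uniform $\TC$.
\end{lem}

\begin{proof}
The case $k=0$ holds because $a$ is non-increasing. Passing from $\rho$ to $\rho\ominus b$ lowers $g_\rho(\sigma)$ by the number of decreased entries that exceed~$\sigma$. Hence
\begin{align*}
g_{\rho\ominus b}(\sigma)&=g_\rho(\sigma)-\min\bigl(b,\,g_\rho(\sigma)-g_\rho(\sigma+1)\bigr)\\
&=\max\bigl(g_\rho(\sigma)-b,\,g_\rho(\sigma+1)\bigr).
\end{align*}
The claimed expression obeys the same recurrence, since $\max(-b,-u)=-\min(b,u)$. Finally, $\rho_i>\sigma$ iff $g_\rho(\sigma)-g_\rho(\sigma+1)\ge i$, and only $\sigma$ with $a_n-k\le\sigma\le a_1$ need to be tested.
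\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}, bipartite case]
Let $(a,b)$ be bigraphic, with $b$ of length~$m$. Compute all the sequences $\rho^k=a\ominus b_1\ominus\dots\ominus b_k$ in parallel, and take $\rho^{k-1}-\rho^k$ as column~$k$ of the adjacency matrix. This is a $0/1$-vector with $b_k$ ones. The row sums are $a-\rho^m$, so it remains to show $\rho^m=0$. Counting edges in any realization gives $\sum_{i\le u}a_i\le\sum_j\min(b_j,u)$ for all~$u$. By Lemma~\ref{lem:greedy}, $g_{\rho^m}(0)=0$, so $\rho^m$ has no positive entry. Its entries sum to~$0$, so all vanish.
\end{proof}

For simple graphs, we use the greedy step twice to reach a sequence that is \emph{flat}, meaning that its entries differ by at most~$1$. Flatness persists in the following sense:
\begin{equation}\label{eq:flat}
\text{if $e_i,\dots,e_j$ is flat and $i\le c\le j$, then so are positions $i,\dots,j$ of $e\ominus c$.}
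\end{equation}
Indeed, let these entries lie in $\{y,y-1\}$. If $e_c=y$, then no entry $y-1$ is decreased. If $e_c=y-1$, then every entry~$y$ is decreased.

For a sequence $d$ of length~$n$ whose entries after position~$k$ lie between $0$ and~$k$, put
\[
\red_k(d)=(d_1,\dots,d_k)\ominus d_n\ominus\dots\ominus d_{k+1}.
\]
A realization of $\red_k(d)$ extends to one of~$d$: join each vertex $j>k$ to the positions decreased in the step $\ominus\,d_j$. By Lemma~\ref{lem:greedy}, this extension is computable in uniform $\TC$.

\begin{lem}\label{lem:reduce}
Let $d\neq0$ be graphic. There is $k<n$ such that $b=d_{k+1}$ satisfies $1\le b\le k$, the sequence $\rho=\red_k(d)$ is graphic, and
\begin{enumerate}
\item $\rho_k\ge b-1$;
\item $\rho_b,\dots,\rho_k$ is flat;
\item if the first $d_1$ entries of $d$ are flat, then $\rho$ is flat.
\end{enumerate}
\end{lem}

\begin{proof}
If $(e_1,\dots,e_t)$ is graphic, then so is $(e_1,\dots,e_{t-1})\ominus e_t$ \cite{KW}. Apply this repeatedly to obtain graphic sequences $d=d^n,d^{n-1},\dots,d^1=(0)$, with $d^t$ of length~$t$. Let $k$ be the largest index with $d^k_k<d_k$. It exists because $d_1>0$, and $k<n$.

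Consider the steps leading from $d^n$ to~$d^k$. By the choice of~$k$, they never decrease a position greater than~$k$. So they subtract, in this order, the values $d_n\le\dots\le d_{k+1}=b$, and $d^k=\red_k(d)$. We have $b\le k$ because $d^{k+1}$ is graphic, and $b\ge1$ because some step decreases position~$k$. Item~1 follows from $d^{k+1}_k\ge d^{k+1}_{k+1}=b$.

Take a step $e\ominus c$ that decreases position~$k$. Then $1\le c\le k$ and $e_c=\dots=e_k$. This step and all later ones subtract values between $c$ and~$b$. By \eqref{eq:flat}, positions $c,\dots,k$ stay flat, which gives Item~2.

For Item 3, put $w=\min(d_1,k)$. All subtracted values are at most~$w$, so positions $1,\dots,w$ stay flat by \eqref{eq:flat}. Just before the step considered above, we have $c\le w$ and $e_c=e_k$, so positions $1,\dots,k$ are flat. They remain so by \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}, simple case]
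First let the graphic sequence be flat, of length~$l$, with $q<l$ entries $x+1$ and $l-q$ entries~$x$. The cases $l\le3$ are handled by a table, so let $l\ge4$. By complementation we may assume $x\le(l-1)/2$. Put $s=\lfloor x/2\rfloor$, so that $2(s+1)<l$. On $\mathbb Z/l\mathbb Z$, join the vertices whose cyclic distance lies in $\{2,\dots,s+1\}$. This graph is $2s$-regular and uses no edge of the cycle $0,1,\dots,l-1$. If $x$ is even, then $q$ is even, and we add $q/2$ disjoint edges of the cycle. If $x$ is odd, then $l-q$ is even and at least~$2$. We then add a path through $q+2$ consecutive vertices and match the remaining vertices along the cycle. Sorting by degree finishes the construction.

Now let $d$ be graphic and not flat. Take $k,b,\rho$ from Lemma~\ref{lem:reduce} and form the complementary graphic sequence
\[
e=(k-1-\rho_k,\dots,k-1-\rho_1).
\]
By Items 1 and 2, $e_1\le k-b$ and the first $k-b+1$ entries of~$e$ are flat. If $e\ne0$, then Item~3 applied to~$e$ yields an~$l$ such that $\red_l(e)$ is flat and graphic. If $e=0$, take $l=k$.

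Given $k$ and~$l$, we realize $\red_l(e)$, extend the result to a realization of~$e$, complement it and reverse its numbering to realize~$\rho$, and extend once more to realize~$d$. This is a fixed number of $\TC$ operations. We try all pairs $(k,l)$ in parallel and return the first result with the right degrees.
\end{proof}

\section{Modal Definability at Finite Depth}

Fix $r$ and a pointed graph $(G,v)$. We treat two cases together. In the \emph{local case}, $W_s$ is the set of vertices at distance at most $r-s$ from~$v$. In the \emph{global case}, $W_s$ is the set of all vertices. Either way, for $1\le s\le r$, the set $W_{s-1}$ contains $W_s$ and all its neighbours.

\begin{defn}
A \emph{naming} consists of maps $h_s\colon W_s\to\mathbb N$ for $0\le s\le r$, with $h_0=\lambda$, such that $h_s(u)=h_s(u')$ iff $\chi_s(u)=\chi_s(u')$. Its \emph{table} lists $h_r(v)$, the sets $h_s[W_s]$, and, for $s\ge1$ and $c=h_s(u)$ with $u\in W_s$, the numbers
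\[
p_s(c)=h_{s-1}(u),\qquad \deg_s(c,j)=|\{u'\in E(u)\mid h_{s-1}(u')=j\}|.
\]
In the global case it also lists $\size(c)=|h_r^{-1}(c)|$. Tables are written as arrays in unary, together with a bound~$B$ on all indices and entries.
\end{defn}

We show that a table suffices to build an equivalent graph, and that modal terms can define a table. The \emph{unravelling} $U_r(G,v)$ is the tree of non-backtracking walks $v=v_0,\dots,v_t$ with $t\le r$. Each walk is labelled by $\lambda(v_t)$ and is adjacent to its one-step extensions.

\begin{lem}[Inversion]\label{lem:invert}
From a table of $(G,v)$ one can compute in uniform $\TC$ a pointed graph $(H,w)$ with $(H,w)\sim_r(G,v)$ in the local case, and $(H,w)\approx_r(G,v)$ in the global case. Moreover, the isomorphism type of $U_r(G,v)$ depends only on $\chi_r(v)$.
\end{lem}

\begin{proof}
In both cases, the label belonging to a name is found by applying the maps~$p_s$.

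\emph{Local case.} The neighbours of a walk of length $t<r$ correspond bijectively to the neighbours of its endpoint. By induction on~$s$, a walk of length $t\le r-s$ therefore has the same colour $\chi_s$ as its endpoint. So the root of $U_r(G,v)$ is $\sim_r$-equivalent to~$v$, and it suffices to construct this tree.

Give the walk $v_0,\dots,v_t$ the name $c_t=h_{r-t}(v_t)$. For $t<r$, the number of its children named~$j$ is
\[
\deg_{r-t}(c_t,j)-\bigl[\,t\ge1\text{ and }j=p_{r-t}(p_{r-t+1}(c_{t-1}))\,\bigr],
\]
where the correction removes the step back to~$v_{t-1}$. So the tree is isomorphic to the tree of all sequences $(c_1,k_1),\dots,(c_t,k_t)$, $t\le r$, in which each $k_i\ge0$ is less than the corresponding number of children named~$c_i$. There are polynomially many candidate sequences. Each is checked by a bounded number of lookups, and the valid ones are numbered by counting. Reading the same description with colours in place of names shows that the tree depends only on $\chi_r(v)$.

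\emph{Global case.} Let $H$ have the vertices $(c,k)$ with $k<\size(c)$, and put $w=(h_r(v),0)$. For $r=0$ we need no edges, so let $r\ge1$. Partition the vertices into the sets $P_j=\{(c,k)\mid p_r(c)=j\}$. We require $(c,k)$ to have exactly $\deg_r(c,j')$ neighbours in~$P_{j'}$. This prescribes a pair of degree sequences between $P_j$ and $P_{j'}$ for $j<j'$, and a degree sequence inside each~$P_j$. These requirements concern disjoint sets of potential edges.

For the analysis only, fix a bijection $\pi\colon V(H)\to V(G)$ with $h_r(\pi(c,k))=c$. The edges of~$G$, transported along~$\pi$, satisfy all the requirements. So Theorem~\ref{thm:degrees} applies, and we realize them all in parallel to obtain~$H$.

We claim $\chi_s(z)=\chi_s(\pi z)$ for all $z\in V(H)$ and $s\le r$. This is clear for $s=0$. Suppose it holds for some $s<r$. Then $\chi_s$ takes one and the same value on $P_j$ and on $\pi[P_j]$. Since $z$ has as many neighbours in $P_j$ as $\pi z$ has in $\pi[P_j]$, the claim follows for $s+1$. Hence $(H,w)\approx_r(G,v)$.
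\end{proof}

Call a modal term \emph{simple} if $\All$ never occurs in the scope of $\Diamond$ or~$\All$.

\begin{lem}[Naming]\label{lem:naming}
There are simple terms of depth at most~$r$ that, evaluated at any $(G,v)$, define the bound and the entries of the table of some naming. In the local case they belong to $\MLC$.
\end{lem}

\begin{proof}
Write $S_st$ for $\All t$ in the global case. In the local case, let $S_st$ be the result of applying $t\mapsto t+\Diamond t$ to~$t$ a total of $r-s$ times. At~$v$, the term $S_st$ sums~$t$ over~$W_s$ with positive coefficients. It has depth at most~$r$ if $t$ has depth at most~$s$.

Bind a number variable~$N$ to the value of $L+1+S_01$ at~$v$. Then $N$ exceeds~$L$, every $|W_s|$, and the degree of every vertex in $W_s$ for $s\ge1$. Put $B_s=N^{3s+1}$. For moduli $m_1,\dots,m_r$ with $1\le m_s\le B_s$, define $h_0=\lambda$ and
\[
z_s(u)=h_{s-1}(u)+B_{s-1}\sum_{u'\in E(u)}N^{h_{s-1}(u')},\qquad h_s(u)=z_s(u)\bmod m_s.
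\]
Thus $h_s<B_s$. The number $z_s(u)$ is too large to be the value of a term. However, $h_s$ is defined by the $\MLC$-term
\[
\Bigl(h_{s-1}+B_{s-1}\sum_{j<B_{s-1}}\Diamond[h_{s-1}=j]\cdot(N^j\bmod m_s)\Bigr)\bmod m_s
\]
of depth~$s$, where modular exponentiation is expressed by Fact~\ref{fact:bis}.

\emph{Some choice of moduli gives a naming.} Suppose that $m_1,\dots,m_{s-1}$ have been chosen so that $h_{s-1}$ names the colours on $W_{s-1}$. For $u\in W_s$, the base-$N$ digits of the sum in $z_s(u)$ count the neighbours of~$u$ of each name. So two vertices of~$W_s$ have the same value~$z_s$ iff they have the same colour~$\chi_s$. Also
\[
z_s(u)<B_{s-1}N^{B_{s-1}}\le2^{(N+1)B_{s-1}}.
\]
Let $\Pi$ be the product of the non-zero numbers $|z_s(u)-z_s(u')|$ over all unordered pairs from~$W_s$. There are at most $N(N-1)/2$ factors, so $\Pi<2^{N^3B_{s-1}}=2^{B_s}$. For $M\ge7$ we have $\operatorname{lcm}(1,\dots,M)\ge2^M$ \cite{Nair}. Hence some $m_s\le B_s$ does not divide~$\Pi$. It divides none of the factors, so $h_s$ names the colours on~$W_s$.

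\emph{Such a choice can be defined.} For any moduli, $h_s$ is a function of $\chi_s$ by Lemma~\ref{lem:easy}. So $|h_s[W_s]|$ is at most the number of colours $\chi_s$ in~$W_s$, with equality iff $h_s$ names them. The moduli that give a naming are therefore exactly those that maximize
\[
\sum_{s\le r}\ \sum_{c<B_s}\bigl[S_s[h_s=c]\ge1\bigr].
\]
This term has depth at most~$r$. Bind $m_1,\dots,m_r$ at~$v$ to its lexicographically least maximizer, using bounded quantifiers.

Finally, put $B=B_r$. A number $c$ is in $h_s[W_s]$ iff $S_s[h_s=c]\ge1$, and then
\begin{align*}
p_s(c)=j&\iff S_s\bigl([h_s=c]\cdot[h_{s-1}=j]\bigr)\ge1,\\
\deg_s(c,j)=k&\iff S_s\bigl([h_s=c]\cdot[\Diamond[h_{s-1}=j]=k]\bigr)\ge1.
\end{align*}
In the global case, $\size(c)=\All[h_r=c]$. All these terms are simple and have depth at most~$r$.
\end{proof}

\section{Locality}

It remains to bound the number of rounds on which an invariant $\FOC$-term can depend. Let $\Nb_d(\bar a)$ be the subgraph induced by the vertices at distance at most~$d$ from the tuple~$\bar a$, with $\bar a$ distinguished. The \emph{$d$-type} of a vertex~$a$ is the isomorphism type of $\Nb_d(a)$. Write $G\leftrightarrows_dH$ if $G$ and~$H$ have equally many vertices of each $d$-type, and put $d_q=(3^q-1)/2$. The following is the Hanf locality of counting logics \cite{HLN,Libkin}; we include the argument for our syntax.

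\begin{lem}\label{lem:hanf}
Suppose $G\leftrightarrows_{d_q}H$ and $\Nb_{d_q}(\bar a)\cong\Nb_{d_q}(\bar b)$. Then every $\FOC$-term of rank at most~$q$ has the same value at $\bar a$ and~$\bar b$, for all values of its number variables.
\end{lem}

\begin{proof}
We use induction on terms. Only a sum $\sum_xt$ needs attention. Put $d=d_{q-1}$, so that $d_q=3d+1$ and $G\leftrightarrows_dH$. The given isomorphism restricts to a bijection between the vertices within distance $2d+1$ of~$\bar a$ and those within distance $2d+1$ of~$\bar b$. This bijection preserves $d$-types, so it extends to a bijection $f\colon V(G)\to V(H)$ that preserves $d$-types.

For every~$c$ we have $\Nb_d(\bar ac)\cong\Nb_d(\bar bf(c))$. If $c$ is within distance $2d+1$ of~$\bar a$, this follows by restricting the given isomorphism. Otherwise both sides are disjoint unions of two corresponding isomorphic parts. By induction, the two sums agree summand by summand.
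\end{proof}

\begin{lem}\label{lem:girth}
For all graphs $G,H$ and all~$g$, there is a~$k$ such that $G$ and~$H$ have $k$-fold lifts without cycles of length at most~$g$.
\end{lem}

\begin{proof}
Orient the edges of both graphs and take them as generators of a free group. Free groups are residually finite, so there is a finite quotient~$\Gamma$ in which no non-empty reduced word of length at most~$g$ is trivial. Replace each vertex~$u$ by the vertices $(u,\gamma)$, $\gamma\in\Gamma$. For each oriented edge $e=(u,u')$, join $(u,\gamma)$ to $(u',\gamma e)$. A cycle in either lift spells a non-empty reduced word that is trivial in~$\Gamma$.
\end{proof}

\begin{lem}[Locality]\label{lem:local}
Let $Q$ be defined by an $\FOC$-term of rank~$q$, and let $d=d_q$. If $Q$ is lift-invariant, then it is $\approx_d$-invariant. If it is $\sim$-invariant, then it is $\sim_d$-invariant.
\end{lem}

\begin{proof}
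Let $(G,v)\approx_d(H,w)$. Take $k$-fold lifts $\hat G,\hat H$ without cycles of length at most $2d+1$, and vertices $\hat v,\hat w$ above $v,w$. Lifting multiplies both histograms by~$k$, so $(\hat G,\hat v)\approx_d(\hat H,\hat w)$. In the lifts, every $\Nb_d(u)$ is isomorphic to the depth-$d$ unravelling at~$u$. By Lemma~\ref{lem:invert}, its type is determined by $\chi_d(u)$. So Lemma~\ref{lem:hanf} applies, and lift invariance gives
\[
Q(G,v)=Q(\hat G,\hat v)=Q(\hat H,\hat w)=Q(H,w).
\]

Now let $Q$ be $\sim$-invariant, hence lift-invariant, and let $(G,v)\sim_d(H,w)$. In the disjoint union~$K$ of $G$ and~$H$, all vertices keep their colours. Thus $(G,v)\sim(K,v)\approx_d(K,w)\sim(H,w)$, and the first part applies.
\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:capture}]
Definable queries are invariant by Lemma~\ref{lem:easy} and in $\TC$ by Fact~\ref{fact:bis}. Conversely, let $Q$ be in $\TC$ and invariant under $\sim_r$ or~$\approx_r$. By Lemma~\ref{lem:invert} and invariance, $Q(G,v)=Q(H,w)$, where $(H,w)$ is computed in $\TC$ from any table of $(G,v)$. So $Q(G,v)$ is a $\TC$ function of the table. By Fact~\ref{fact:bis}, it can be defined from the table by arithmetic constructs. Substituting the terms of Lemma~\ref{lem:naming} yields a simple term of depth at most~$r$ defining~$Q$, which is $\All$-free in the local case.
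\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:benthem}]
The query is in $\TC$ by Fact~\ref{fact:bis}. By Lemma~\ref{lem:local} it is invariant under $\sim_d$ or $\approx_d$, respectively. Apply Theorem~\ref{thm:capture}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnn}]
The upper bounds follow from Fact~\ref{fact:grohe} and Lemma~\ref{lem:easy}. For the converses in Items 1 and 3, the proof of Theorem~\ref{thm:capture} provides a simple term of depth at most~$r$, and Lemma~\ref{lem:simulate} in the appendix turns it into a network.

For Item 2, let $Q$ be $r$-local and in $\TC$. Fix the order~$n$ and put $M=8n^2$ and $K=8nM$. We give~$v$ the identifier $\lfloor M\rho_v\rfloor$. For $1\le j\le M$, the expression
\[
\relu\bigl(K(\rho_v-j/M)+1\bigr)-\relu\bigl(K(\rho_v-j/M)\bigr)
\]
equals $[\rho_v\ge j/M]$ outside an interval of length $1/K$. Some $\rho_v$ falls into one of these intervals with probability at most $nM/K=1/8$. Two identifiers coincide with probability at most $n^2/(2M)=1/16$. So with probability greater than $3/4$, the network $f_0$ gives all vertices distinct identifiers, encoded as unit vectors. Assume that this happens.

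The state $x^s_v$ stores the identifier of~$v$ and $0/1$-arrays, indexed by identifiers, that list the labelled vertices and the edges of its $s$-view. For $s\ge1$, this view is the union of the $(s-1)$-views of~$v$ and its neighbours, together with the edges at~$v$. The union is obtained by thresholding the sum of the states. The edges at~$v$ are obtained from its identifier and the sum of the identifier vectors of its neighbours.

After $r$ layers, we renumber the occurring identifiers by rank and add isolated vertices up to order~$n$. The resulting pointed graph has the same order and the same $r$-view as $(G,v)$, so the circuit for~$Q$ returns $Q(G,v)$ on it. All these operations are in $\TC$, and ReLU networks simulate threshold gates, because $[z\ge j]=\relu(z-j+1)-\relu(z-j)$ for integers $z,j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acr}]
The first claim follows from Fact~\ref{fact:bis}, Lemma~\ref{lem:easy}, Theorem~\ref{thm:capture} and the standard translation. For the second, general networks with readout compute exactly the queries that are $\approx_r$-invariant for some~$r$. Invariance follows as in Lemma~\ref{lem:easy}. Conversely, there are only countably many colours and histograms, so unrestricted functions can compute injective real codes of $\chi_r(v)$ and of the $r$-histogram. Now apply the first claim.
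\end{proof}

\section{Conclusions}

Invariance under boundedly many rounds of colour refinement and membership in $\TC$ together characterize modal logic with counting, depth by depth, as well as polynomial GNNs with readout. Locality and membership in $\TC$ characterize polynomial GNNs with random initialization alone. For $\FOC$, invariance under graded bisimulation already implies a bound on the depth.

Two limits of these results should be noted. Corollary~\ref{cor:acr} identifies the first-order queries computed by networks with readout by means of a logic outside first-order logic; it does not supply a first-order syntax for them. Also, deterministic families without readout can use the order~$n$ of the graph, and Theorem~\ref{thm:gnn}(3) covers only queries that do not depend on it. We leave open whether these families compute every $\TC$ query determined by $n$ and $\chi_r(v)$. Our method would need to realize a given colour on at most~$n$ vertices, and the unravelling is too large for that.

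\appendix
\section{Appendix}

\subsection{From Terms to Networks}

The following is a version of Grohe's translation \cite{Grohe} that keeps track of the number of layers.

\begin{lem}\label{lem:simulate}
A query defined by a simple non-uniform $\MLgC$-term of depth at most~$r$ is computed by a deterministic polynomial $r$-layer family with readout. If the term is $\All$-free, no readout is needed.
\end{lem}

\begin{proof}
Assume that each number variable is bound only once, and fix the order~$n$. Proceeding from the outside in, assign to each variable~$i$ a polynomial $K_i(n)$ that bounds the upper limit of its sum whenever the enclosing variables respect their bounds. Each subterm then has polynomially many admissible assignments, and polynomially bounded values under them.

Let $x^s_v$ list the values at~$v$ of all $\All$-free subterms of depth at most~$s$, under all admissible assignments. Summing $x^{s-1}$ over the neighbours gives the values of the subterms $\Diamond t$ of depth at most~$s$. The other entries arise from these, the old entries and the label by a bounded number of arithmetic constructs.

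Each construct is computed by a ReLU network of constant depth and polynomial weight. Indeed, threshold gates can be simulated as in the proof of Theorem~\ref{thm:gnn}. Hence any polynomially bounded function of a fixed number of polynomially bounded integers can be computed by table lookup. A sum $\sum_{i<t}t'$ equals $\sum_{i<K_i(n)}[i<t]\cdot t'$. This defines $f_0,\dots,f_r$.

Since the term is simple, one final readout supplies the values of all subterms $\All t$. The network~$f$ evaluates the remaining arithmetic constructs and tests whether the result is non-zero.
\end{proof}

\subsection{The Bound on Rounds Is Needed}\label{app:pyramid}

\begin{prop}
Over seven labels, some first-order query is $\approx$-invariant but is not $\approx_r$-invariant for any~$r$.
\end{prop}

\begin{proof}
The \emph{pyramid} of height~$k$ has as vertices the binary words of length at most~$k$. Each word $u$ is joined to $u0$ and $u1$, and lexicographically consecutive words of equal length are joined. A label records the length modulo~$3$, called the level, and the last letter, if there is one. Let $Q(G,v)$ say that $G$ is a pyramid.

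\emph{Definability.} Levels classify edges as \emph{horizontal} edges or parent--child edges. Orient a horizontal edge between vertices with different letters from the $0$-vertex to the $1$-vertex if they have the same parent, and the other way otherwise. Pyramids satisfy the following first-order conditions.
\begin{enumerate}
\item Exactly one vertex has no letter. It has level~$0$, no parent and no horizontal edge. Every other vertex has exactly one parent.
\item Every vertex $u$ has no children, or exactly two, one with each letter, written $u0$ and $u1$.
\item Horizontal edges join vertices with different letters. Every vertex has at most one incoming and one outgoing horizontal edge. Horizontal neighbours either both have children or both have none.
\item The horizontal edges are exactly the edges $u0\to u1$, and the edges $u1\to u'0$ for $u\to u'$.
\end{enumerate}
In a graph satisfying these conditions, call a component of the horizontal edges a \emph{row}. If the vertices of a row have children, these form a row of twice the size. Every row except that of the root arises in this way. Passing to the parent row halves the size, so it eventually reaches the root. The rows thus form a single chain starting at the root, and the graph is a pyramid.

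\emph{Invariance under $\approx$.} In a pyramid of height~$k$, the colour $\chi_k(u)$ determines the word~$u$, by following parents. If another graph has the same $(k+1)$-histogram, matching vertices by $\chi_k$ is a bijection. It is an isomorphism because $\chi_{k+1}$ lists the colours of the neighbours.

\emph{Failure at every $r$.} Pyramids have degree at most~$5$, so the number of colours $\chi_r$ is bounded independently of~$k$. For large~$k$ there are distinct words $u,u'$ of length $k-1$ with $\chi_r(u)=\chi_r(u')$ and $\chi_r(u0)=\chi_r(u'0)$. Replace the edges $\{u,u0\}$ and $\{u',u'0\}$ by $\{u,u'0\}$ and $\{u',u0\}$. By induction on $s\le r$, every vertex keeps its colour~$\chi_s$. The new sibling pairs are $\{u'0,u1\}$ and $\{u0,u'1\}$. They cannot both be edges, since each of $u,u'$ would then be the lexicographic successor of the other. So Condition~4 fails, and the new graph is not a pyramid.
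\end{proof}

\end{document}
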